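\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}
\newtheorem{q}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Ga}{{\bf G}_a}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\J}{\operatorname{J}}
\newcommand{\id}{{\rm id}}
\newcommand{\nd}{\noindent}
\newcommand{\ep}{\epsilon}
\newcommand{\x}{{\boldsymbol x}}
\newcommand{\Rx}{R[\x]}

\begin{document}

\title[Short proofs on exponentiality]
{Short proofs on the exponentiality of polynomial automorphisms of order $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14R10, Secondary 14R20, 13A50.}

\begin{abstract}
Let $R$ be a domain of characteristic $p>0$. Kuroda proved that a triangular
automorphism of $R[x_1,x_2]$ of order $p$ has an explicit normal form and comes
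from a $\Ga$-action, and that the latter also holds in three variables over a
field. (1) We derive the whole theorem from one minimal degree argument, using
no earlier result. (2) We give a short proof of his theorem that
non-exponential automorphisms of order $p$ exist. Our example works over every
domain which is not a field, and over every field in dimension at least three.
(3) We shorten his computation of the centralizer of a translation of the
plane.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

In this paper, a {\it ring} is an integral domain of characteristic $p>0$,
except when we pass to a residue ring. A {\it $\Ga$-action} on a ring $B$ is a
ring homomorphism $E:B\to B[T]$ such that, for every $b\in B$, the coefficients
of $E(b)=\sum_ib_iT^i$ satisfy
\[
\text{(A1)}\quad b_0=b,\qquad\qquad
\text{(A2)}\quad \sum_iE(b_i)U^i=\sum_ib_i(T+U)^i .
\]
Here $T$ and $U$ are variables. Put $B^E:=\{b\in B\mid E(b)=b\}$. The action is
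{\it over} a subring $R$ if $R\subset B^E$. Substituting $T=1$ in $E$ gives an
automorphism $E_1$ of $B$ with $(E_1)^p=\id$. An automorphism of this form is
called {\it exponential}, and {\it exponential over $R$} if $E$ can be taken
over $R$. Allowing substitutions $T=c$ with $c\in B^E$ gives the same notions,
as one sees on replacing $T$ by $cT$.

The basic example is the following. If $A$ is a ring and $a\in A$, then
\begin{equation}\label{eq:basic}
A[x]\ni h(x)\longmapsto h(x+aT)\in A[x][T]
\end{equation}
is a $\Ga$-action over $A$. It restricts to a $\Ga$-action on any subring $B$
of $A[x]$ that it maps into $B[T]$.

Let $\Rx=R[x_1,\ldots,x_n]$ be a polynomial ring over a ring $R$. Kuroda
\cite{K} studied the following problem.

\begin{problem}\label{prob}
Which $R$-automorphisms of $\Rx$ of order $p$ are exponential over $R$?
\end{problem}

For earlier work on automorphisms of order $p$, see Maubach \cite{Maubach},
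Tanimoto \cite{Tani} and Kuroda \cite{Kch}. Our purpose is to simplify the
proof of the main theorem of \cite{K}. This is done in $1^\circ$ below. In
$2^\circ$ and $3^\circ$ we treat two further principal results of that paper.

\subsection*{1$^\circ$}
Let $\J_n(R)$ be the group of {\it triangular} automorphisms, that is, of those
$\sigma\in\Aut_R\Rx$ with $\sigma(x_i)\in R^*x_i+R[x_1,\ldots,x_{i-1}]$ for all
$i$.

\begin{thm}[{Kuroda \cite[Theorem 1.5]{K}}]\label{thm:main}
The following hold for every ring $R$ and every $\sigma\in\J_n(R)$ of order
$p$.

\nd{\rm (i)} For $n=2$, the automorphism $\sigma$ is exponential over $R$.

\nd{\rm (ii)} For $n=2$ and $\sigma(x_1)\ne x_1$, we have
\[
\sigma(x_1)=x_1+a,\qquad
\sigma(x_2)=x_2+a^{-1}\bigl(\theta(x_1)-\theta(x_1+a)\bigr)
\]
with some $0\ne a\in R$ and $\theta(x_1)\in\sum_{p\nmid i}Rx_1^i$.

\nd{\rm (iii)} For $n=3$ and $R$ a field, $\sigma$ is exponential over $R$.
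\end{thm}

The proof in \cite{K} inverts $a$ and conjugates $\sigma$ to a translation by a
lemma of Maubach \cite[Lemma 3.10]{Maubach}. It then normalizes the conjugating
map using the invariant ring of the translation. Its main step is to bound the
denominators of the resulting coefficients. Maubach's lemma is used once more
for (iii).

We need none of these steps. Working over $R$, we choose $w=ax_2+\theta(x_1)$ so
that $\sigma(w)-w$ has least degree. The identity $(\sigma-\id)^p=0$ forces
$\sigma(w)=w$, and all three assertions follow at once. Maubach's lemma also
comes out as a consequence (Remark~\ref{rem:Maubach}).

The operator $\sigma-\id$ and cancellation of leading terms are standard tools;
see \cite[\S 3]{Maubach}, \cite{Tani} and \cite[Lemma 2.1]{Kch}. The result
closest to our key lemma is in \cite[\S 3]{Maubach}. There it is shown, by
counting dimensions, that the image of $\sigma-\id$ equals the kernel of
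$(\sigma-\id)^{p-1}$ for a nontrivial translation of $k[x]$ over a field $k$.

\subsection*{2$^\circ$}
Let $R$ be a UFD which is not a field, and let $n\ge2$. In \cite[\S 4]{K},
Kuroda constructed $R$-automorphisms of $\Rx$ of order $p$ which are not
exponential over $R$. They are {\it generic elementary}: in suitable coordinates
over the field of fractions of $R$, they add to one coordinate a polynomial in
the others, and fix those others. We prove a stronger existence theorem with a
smaller example.

\begin{thm}\label{thm:non-exp}
Let $u$ be a nonzero non-unit of a ring $R$, let $n\ge2$, and put
$w:=ux_2+x_1^p-x_1$. Then
\[
\sigma(x_1)=x_1+1+uw,\qquad \sigma(x_2)=x_2+w-u^{p-1}w^p,\qquad
\sigma(x_i)=x_i\quad(i\ge3)
\]
defines a generic elementary $R$-automorphism of $\Rx$ of order $p$. It is not
equal to $E_1$ for any $\Ga$-action $E$ on $\Rx$, whether over $R$ or not.
\end{thm}

Since the formula does not depend on $n$, the example stays non-exponential when
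variables are adjoined. Taking $R=k[u]$, we also get a non-exponential
automorphism of order $p$ of the polynomial ring in $m$ variables over any field
$k$, for every $m\ge3$. This answers Questions 7.2 and 7.4 of \cite{K} in the
affirmative.

The ingredients of the example occur in \cite{K}. Up to signs, $\sigma$ is the
product of a translation and a Nagata type automorphism, both of which appear in
\cite[\S 6.1]{K} for another purpose. The obstruction is of the type
$u^{-1}(T^p-T)$, as in \cite[Proposition 4.14]{K}. Our proof dispenses with the
modification lemma, the theory of $f$-stability and the congruence computations
of \cite[\S 4]{K}.

\subsection*{3$^\circ$}
Let $k$ be a field and $t\in k^*$. Write $(f,g)$ for the $k$-endomorphism of
$k[x,y]$ with $x\mapsto f$ and $y\mapsto g$. Kuroda's description of the
$\Ga$-actions inducing $\ep:=(x+t,y)$ rests on the computation of the
centralizer $C(\ep)$ of $\ep$ in $\Aut_kk[x,y]$. Let $H$ be the group generated
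by
\[
(x+q(y),\,y)\quad\text{and}\quad(x,\,y+q(x^p-t^{p-1}x))
\qquad\text{for }q(X)\in Xk[X],
\]
and let $H_0$ be the group $\{(x+b,\,ay+b')\mid a\in k^*,\ b,b'\in k\}$.

\begin{thm}[{Kuroda \cite[Theorem 5.1]{K}}]\label{thm:cent}
We have $C(\ep)=HH_0$.
\end{thm}

The original proof analyzes reduced words in the amalgamated product
decomposition of $\Aut_kk[x,y]$. Ours is another minimal degree argument,
similar in style to the one used for $\Ga$-actions in \cite{KN}.

\medskip

Theorems~\ref{thm:main}, \ref{thm:non-exp} and \ref{thm:cent} are proved in
Sections~\ref{sect:tri}, \ref{sect:non-exp} and \ref{sect:cent}, which are
independent of one another. The only outside result used is the Jung--van der
Kulk theorem, in Section~\ref{sect:cent}. Section~\ref{sect:q} recalls two
questions that we leave open.

\section*{Notation and convention}
We write $K$ for the field of fractions of $R$, and use the same symbol for an
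$R$-automorphism of $\Rx$ and its extension to $K[\x]$. Products of
automorphisms are compositions of ring maps. The symbol $\deg$ means total
degree, with $\deg0=-\infty$.

\section{Triangular automorphisms}\label{sect:tri}

\begin{lem}\label{lem:key}
Let $\sigma\in\Aut_RR[x,y]$ satisfy $\sigma^p=\id$, $\sigma(y)\in y+R[x]$ and
$\sigma(x)=x+a$, where $0\ne a\in R$. Then $\sigma$ fixes $w=ay+\theta(x)$ for
some $\theta(x)\in\sum_{p\nmid i}Rx^i$.
\end{lem}

\begin{proof}
The $R$-linear map $\delta:=\sigma-\id$ satisfies $\delta^p=\sigma^p-\id=0$. By
the binomial theorem, $\delta(R[x])\subset aR[x]$, and for $c\in R$ and $i\ge1$
we have
\begin{equation}\label{eq:lead}
\delta(cx^i+\text{lower terms})=iacx^{i-1}+\text{lower terms}.
\end{equation}
For every $\theta\in\sum_{p\nmid i}Rx^i$, the element $w=ay+\theta$ has
$\delta(w)=a\delta(y)+\delta(\theta)\in aR[x]$. Choose $\theta$ so that
$\deg\delta(w)$ is least. Suppose that $\delta(w)\ne0$, and write its leading
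term as $acx^{m-1}$ with $0\ne c\in R$ and $m\ge1$.

If $p\nmid m$, then replacing $\theta$ by $\theta-m^{-1}cx^m$ lowers
$\deg\delta(w)$ by \eqref{eq:lead}, contrary to the choice of $\theta$. If
$p\mid m$, apply \eqref{eq:lead} $p-1$ times to $\delta(w)$. The coefficient of
$x^{m-p}$ in $\delta^p(w)$ is then
\[
(m-1)(m-2)\cdots(m-p+1)\,a^pc\ne0,
\]
contrary to $\delta^p=0$. Hence $\delta(w)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The coefficient of $x_i$ in $\sigma(x_i)$ is a $p$-th root of unity in $R$, and
so equals $1$. Put $a:=\sigma(x_1)-x_1\in R$. If $a\ne0$, then
Lemma~\ref{lem:key}, applied to $R[x_1,x_2]$, gives a fixed element
$w=ax_2+\theta(x_1)$ with $\theta\in\sum_{p\nmid i}Rx_1^i$.

(ii) The asserted formula is the equation $\sigma(w)=w$ solved for
$\sigma(x_2)$.

(i) If $a=0$, use the action \eqref{eq:basic} on $R[x_1][x_2]$ given by
$x_2\mapsto x_2+(\sigma(x_2)-x_2)T$. If $a\ne0$, let $E$ be the action
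\eqref{eq:basic} on $K[x_1,x_2]=K[w][x_1]$ given by $x_1\mapsto x_1+aT$. Then
\[
E(x_2)=x_2+a^{-1}\bigl(\theta(x_1)-\theta(x_1+aT)\bigr)\in R[x_1,x_2][T],
\]
because $\theta$ has coefficients in $R$. So $E$ restricts to $R[x_1,x_2]$, and
$E_1=\sigma$ by (ii).

(iii) Put $(S,v):=(R[x_1],x_2)$ if $a=0$, and $(S,v):=(R[w],x_1)$ if $a\ne0$.
As $R$ is a field, $R[x_1,x_2]=S[v]$ in both cases. Moreover, $\sigma$ fixes $S$
pointwise, $\sigma(v)\in v+S$ and $\sigma(x_3)\in x_3+S[v]$. Thus $\sigma$ is a
triangular automorphism of the polynomial ring $S[v,x_3]$ over $S$. By (i), it
is exponential over $S$, and hence over $R$.
\end{proof}

\begin{rem}\label{rem:Maubach}
Let $n$ be arbitrary, and suppose that $\sigma\in\J_n(R)$ has order $p$ and
$a=\sigma(x_1)-x_1\in R^*$. For $i=2,\ldots,n$ in turn, apply
Lemma~\ref{lem:key} to $(x,y)=(x_1,x_i)$ over $R[w_2,\ldots,w_{i-1}]$ and divide
by $a$. This gives fixed elements $w_i\in x_i+R[x_1,\ldots,x_{i-1}]$. In the
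coordinates $x_1,w_2,\ldots,w_n$, the automorphism $\sigma$ is the translation
of $x_1$ by $a$. This is Maubach's lemma as stated in \cite[Lemma 2.2]{K}.
\end{rem}

\section{A non-exponential automorphism}\label{sect:non-exp}

Let $E$ be a $\Ga$-action on a ring $B$. We use two standard facts.

\smallskip
\nd (a) Every divisor of a nonzero element of $B^E$ lies in $B^E$. Indeed,
$0\ne bc\in B^E$ gives $\deg_TE(b)+\deg_TE(c)=0$, so $E(b)=b$ by (A1).

\nd (b) For $b\ne0$, the leading coefficient of $E(b)$ lies in $B^E$. To see
this, compare the highest powers of $U$ in (A2).
\smallskip

A form of the next lemma is obtained from local slices within the proof of
\cite[Theorem 4.8]{K}. We argue directly.

\begin{lem}\label{lem:inv}
Let $\sigma=E_1$, $x\in B$ and $f:=\sigma(x)-x\ne0$. If $\sigma(b)-b\in fB$ for
all $b\in B$, then $f\in B^E$.
\end{lem}

\begin{proof}
Write $E(x)=P(T)=\sum_ib_iT^i$. Setting $U=1$ in (A2) gives
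$E(\sigma(x))=P(T+1)$. Setting $T=1$ in (A2) gives
$\sum_i\sigma(b_i)U^i=P(U+1)$. Therefore
\[
E(f)=P(T+1)-P(T)=\sum_i(\sigma(b_i)-b_i)T^i\in fB[T].
\]
So $f$ divides the leading coefficient of $E(f)$. Now apply (b) and (a).
\end{proof}

The idea of the proof of Theorem~\ref{thm:non-exp} is that an action inducing
$\sigma$ must preserve the locus $u=w=0$. This locus is the disjoint union of
the $p$ pieces $u=x_1-j=0$ for $j\in{\bf F}_p$. The automorphism $\sigma$
permutes them cyclically, which a connected group cannot do.

\begin{proof}[Proof of Theorem~\ref{thm:non-exp}]
Put $B:=\Rx$ and $f:=1+uw\ne0$. The $R$-endomorphism $\sigma$ satisfies
\begin{equation}\label{eq:sigma}
\sigma(x_1)=x_1+f,\qquad \sigma(x_2)=x_2+u^{-1}(f-f^p).
\end{equation}
Hence $\sigma(w)=w$. Over $K$, it is therefore the translation
$x_1\mapsto x_1+f$ of $K[\x]=A[x_1]$, where $f\in A:=K[w,x_3,\ldots,x_n]$. It
follows that $\sigma\ne\id$ and $\sigma^p=\id$, so $\sigma$ is a generic
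elementary automorphism of $B$ of order $p$. Since $u$ divides $1-f^{p-1}$,
\eqref{eq:sigma} shows that $\sigma(x_i)-x_i\in fB$ for all $i$. Thus
$\sigma(b)-b\in fB$ for all $b\in B$.

Suppose that $\sigma=E_1$ for a $\Ga$-action $E$ on $B$. By Lemma~\ref{lem:inv},
$uw=f-1$ lies in $B^E$. By (a), so do $u$ and $w$. With
$\lambda(T):=E(x_1)-x_1$, we obtain
\[
0=E(w)-w=u\,(E(x_2)-x_2)+\lambda^p-\lambda .
\]
The image $\bar\lambda$ of $\lambda$ in $(B/uB)[T]$ thus satisfies
$\bar\lambda=\bar\lambda^p$. By (A1), $T$ divides $\bar\lambda$. So
$\bar\lambda=\bar\lambda^{p^e}$ is divisible by $T^{p^e}$ for every $e$, and
$\bar\lambda=0$. But then $1+uw=\lambda(1)\in uB$, which is impossible because
$u$ is not a unit.
\end{proof}

\section{The centralizer of a translation}\label{sect:cent}

We use the theorem of Jung \cite{Jung} and van der Kulk \cite{Kulk} in the
following form, valid over any field (see \cite[Theorem 1.2]{KN}).

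\begin{thm}\label{thm:JvdK}
If $k[f,g]=k[x,y]$ and $\deg g\ge\max\{\deg f,2\}$, then
$\deg(g-cf^m)<\deg g$ for some $c\in k^*$ and $m\ge1$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:cent}]
An automorphism $(f,g)$ commutes with $\ep$ exactly when
\begin{equation}\label{eq:comm}
\ep(f)=f+t\quad\text{and}\quad\ep(g)=g.
\end{equation}
In particular, $H$ and $H_0$ are contained in $C(\ep)$. Given $\phi\in C(\ep)$,
choose $(f,g)\in\phi H$ with $\deg f+\deg g$ least. Note that $\phi H$ also
contains $(f+q(g),g)$ and $(f,g+q(f^p-t^{p-1}f))$ for all $q\in Xk[X]$.

Suppose that $f$ or $g$ has degree at least $2$. If $\deg f\ge\deg g$, then
Theorem~\ref{thm:JvdK}, with $f$ and $g$ interchanged, contradicts minimality.
So $\deg g>d:=\deg f$. Repeated use of Theorem~\ref{thm:JvdK} gives
\[
g=Q(f)+h,\qquad \deg h\le d,\qquad Q(X)=cX^m+\text{lower terms}\in k[X],
\]
where $c\ne0$ and $md=\deg g$, so that $m\ge2$. By \eqref{eq:comm},
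\[
Q(f+t)-Q(f)=h-\ep(h).
\]
The right side has degree less than $d$, since a translation preserves highest
homogeneous parts. Hence $Q(X+t)-Q(X)$ is constant. Its coefficient of $X^{m-1}$
is $mct$, so $p\mid m$. Then $g-c(f^p-t^{p-1}f)^{m/p}$ has smaller degree than
$g$, which again contradicts minimality.

Thus $f$ and $g$ have degree one. By \eqref{eq:comm},
$(f,g)=(x+sy+b,\,ay+b')$ with $a\in k^*$ and $s,b,b'\in k$. So
$(f-a^{-1}sg,\,g)$ lies in $\phi H\cap H_0$. This proves $C(\ep)=H_0H$, and
taking inverses gives $C(\ep)=HH_0$.
\end{proof}

\section{Questions}\label{sect:q}

The argument of Section~\ref{sect:tri} does not settle the following question,
which is \cite[Question 7.6]{K}.

\begin{q}
Is every element of $\J_n(R)$ of order $p$ exponential over $R$ when $n\ge4$, or
when $n=3$ and $R$ is not a field?
\end{q}

The automorphism in Theorem~\ref{thm:non-exp} is a product of two automorphisms
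that are exponential over $R$. They add $1$ and $uw$, respectively, to $x_1$,
and both fix $w,x_3,\ldots,x_n$. So the example also leaves open the first part
of \cite[Question 7.1]{K}.

\begin{q}
Does the subgroup of $\Aut_R\Rx$ generated by the affine automorphisms and those
exponential over $R$ contain every element of order $p$?
\end{q}

\end{document}
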